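\documentclass[pre,aps,amsmath,amssymb]{revtex4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Exact bulk, surface and corner breathers in binary metamaterials beyond weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of discrete breathers in binary arrays of inductively coupled split-ring resonators, with neither a weak-coupling assumption nor the rotating-wave approximation. For a soft nonlinearity, an array that ends on its higher-frequency rings binds a breather at every frequency of the Bragg gap whose third harmonic lies above the linear spectrum. This holds in every dimension, although the surface has no linear bound state. The action of the breather is strictly below that of every bulk breather of the same frequency and symmetry, and in two dimensions a corner binds more strongly still. For a hard nonlinearity and small mismatch, the two terminations of a chain exchange roles. We also prove that a uniform alternating field sustains an asymptotically stable surface breather near a gap edge of the lossy chain, once the ratio of drive to damping exceeds an explicit threshold.
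\end{abstract}

\maketitle

\section{Introduction}

A nonlinear lattice can confine vibrational energy in periodic motions known as discrete breathers (DBs) \cite{Flach}. The standard existence proofs, for conservative as well as dissipative systems, start from uncoupled oscillators and hold for sufficiently weak coupling \cite{MacKay,Sepulchre}. Variational methods remove this restriction in several translation-invariant lattices \cite{AKK,Pankov}. For dimer lattices, the weak-coupling and continuum regimes have been connected by a combination of analysis and computation \cite{Hofstrand}. A surface adds a difficulty, because the excitation may prefer to slide into the bulk. For the stationary nonlinear Schr\"odinger (NLS) equation with an interface, and below the linear spectrum, Dohnal, Plum and Reichel \cite{Dohnal} showed that a strict inequality between the surface and bulk ground-state levels prevents this, and they verified it for classes of examples.

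Magnetic metamaterials made of nonlinear split-ring resonators (SRRs) are lattices whose coupling is inductive. Their DBs have been computed in the bulk \cite{Lazarides2006}, at the end of a chain \cite{Lazarides2008}, and at the edges and corners of planar arrays \cite{Eleftheriou2009}. The rigorous results known to us for these arrays concern travelling waves \cite{Diblik,Agaoglou}. In optics, computations for binary waveguide arrays showed that one of the two terminations supports gap solitons at low power \cite{Molina2006}, and thresholdless surface solitons were studied further in Ref.~\cite{Bludov}.

Molina, Lazarides and Tsironis \cite{MLT} considered a chain with two types of SRRs. They obtained Hamiltonian and dissipative DBs, in the bulk and at the surface, by numerical continuation from zero coupling up to a maximal value, both in the rotating-wave approximation (RWA) and in the full model. In the present work we prove existence theorems for their equations, keeping all harmonics, in which the coupling is limited only by resonances with linear waves. The main observation is that removing low-frequency rings changes the linear response with the same sign at every harmonic. This yields the strict surface--bulk inequality inside the Bragg gap without any knowledge of the breather profile. Section II gives the model and its linear spectrum. In Section III we construct Hamiltonian bulk, surface and corner DBs; the main result is Theorem 2. Dissipative surface DBs are constructed in Section IV, and their stability is proved in Section V. Section VI contains the conclusions.

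\section{Binary Array and Linear Spectrum}

Let the SRRs occupy a set $\Lambda\subset\Z^d$, with the two types arranged as on a checkerboard. If $\delta\ne1$ is the ratio of their resonance frequencies, the normalized squared frequencies $\omega_n^2$ are $\alpha=\min(\delta,1/\delta)$ and $\beta=1/\alpha$. We call the corresponding rings {\em slow} and {\em fast}. The charges $q_n$ vanish outside $\Lambda$ and obey
\begin{equation}
\label{model}
M\ddot q+\gamma\dot q+Dq-\chi D^3q^3=\varepsilon_0\sin\Omega\tau ,
\qquad M=1+\lambda{\cal A},\quad D={\rm diag}(\omega_n^2).
\end{equation}
Here ${\cal A}$ is the nearest-neighbor adjacency matrix of $\Lambda$, and the cube is taken at each site. For $d=1$ this is the model of Ref.~\cite{MLT}. We assume $0<|\lambda|<1/(2d)$, so that the inductance matrix $M$ is positive definite. The nonlinearity is soft for $\chi>0$ and hard for $\chi<0$. We write $s={\rm sgn}\,\chi$, $g_n=|\chi|\omega_n^6$ and $x=\Omega^2$. The letters $C,c$ denote positive constants.

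Let $x_-<\alpha<\beta<x_+$, where $x_\pm$ are the roots of
\begin{equation}
\label{edges}
(x-\alpha)(x-\beta)=(2d\lambda x)^2 .
\end{equation}
The squared frequencies of linear waves on $\Z^d$ fill the bands $[x_-,\alpha]$ and $[\beta,x_+]$, which are separated by the Bragg gap $(\alpha,\beta)$. Let $T$ be the block of $\lambda{\cal A}$ that maps slow sites to fast sites. Since $\|T\|\le2d|\lambda|$, we have $x_-M\le D\le x_+M$ on every $\Lambda$. In the Bragg gap, elimination of one sublattice shows that $D-xM$ is invertible, and that the diagonal blocks of its inverse are
\begin{equation}
\label{blocks}
\Big[\beta-x+\frac{x^2TT^*}{x-\alpha}\Big]^{-1}>0\quad\mbox{(fast)},\qquad
-\Big[x-\alpha+\frac{x^2T^*T}{\beta-x}\Big]^{-1}<0\quad\mbox{(slow)}.
\end{equation}
Thus no truncation of the array creates a linear mode outside the bands.

We call $\Omega$ {\em admissible} if $x$ lies outside the bands and $9x>x_+$. For $\beta<3$ and $x$ in the Bragg gap, this is exactly the usual condition that no odd harmonic falls in a band. The whole Bragg gap is admissible when
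\begin{equation}
\label{whole}
\beta^2+\tfrac{81}{2}\,d^2\lambda^2\le9 .
\end{equation}
For the chain this allows $|\lambda|\le0.42$ at $\delta=0.8$, and $|\lambda|\le0.35$ at $\delta=2$.

\section{Hamiltonian Breathers at Finite Coupling}

In this Section $\gamma=\varepsilon_0=0$ and $\Omega$ is admissible. We put $t=\Omega\tau$ and work with real functions satisfying $q(t+\pi)=-q(t)$, so that $q=\sum_{k\ {\rm odd}}\hat q_ke^{ikt}$. The product $\la\cdot,\cdot\ra$ and the norms $\|\cdot\|_p$ of such functions include a sum over sites and an average over $t$. A DB is a nonzero solution in this class that is continuous with values in $\ell^2(\Lambda)$.

Equation (\ref{model}) becomes $Hq=gq^3$, where $H$ acts on the $k$th harmonic as $H_k=s(D-k^2xM)$. By Section II, $G_k=H_k^{-1}$ satisfies $\|G_k\|\le C/k^2$, uniformly in $\Lambda$. Therefore $G=H^{-1}$ obeys
\begin{equation}
\label{bound}
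\|Gf\|_p\le\sum_k\|G_k\hat f_k\|_{\ell^2}\le C\sup_k\|\hat f_k\|_{\ell^2}
\le C\min(\|f\|_{4/3},\|f\|_2),\qquad 2\le p\le\infty .
\end{equation}

Every DB is smooth in time by Eq.~(\ref{model}). It is also exponentially localized, by the Combes--Thomas argument \cite{Combes}. Indeed, let $w_n=\exp[c\min(|n|,L)]$. Conjugation by $w$ changes $H_k$ by $O(ck^2)$, so for small $c$ the bound (\ref{bound}) holds for $wGw^{-1}$, uniformly in $L$. Since $\sup_t|q_n|\to0$ as $|n|\to\infty$,
\begin{equation}
\label{decay}
\|wq\|_2+\|wq\|_\infty\le C\|wq^3\|_2\le\tfrac12\|wq\|_2+C' ,
\end{equation}
with $C'$ independent of $L$. We then let $L\to\infty$.

{\em Ground states.-}
The action is $J(q)=\frac12\la q,Hq\ra-\frac14N$, where $N=\la g,q^4\ra$. It equals $N/4$ on a DB. We use the dual variational method (see, e.g., Ref.~\cite{Alama}) and define
\begin{equation}
\label{dual}
\|f\|_*=\|g^{-1/4}f\|_{4/3},\qquad
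S(\Lambda)=\sup_{\|f\|_*\le1}\la f,Gf\ra,\qquad
J_0(\Lambda)=\frac1{4S(\Lambda)^2}.
\end{equation}
If $q$ is a DB and $f=gq^3$, then $\la f,Gf\ra=N$ and $\|f\|_*^2=N^{3/2}$. Hence $J(q)\ge J_0(\Lambda)$. Conversely, if $S>0$ is attained at $f$, then $Gf=S(f/g)^{1/3}$, and $q=S^{-3/2}Gf$ is a DB with $N=S^{-2}$ and $J=J_0(\Lambda)$. We call such a DB a {\em ground state}.

All translations below preserve the checkerboard. A {\em limit} of $\Lambda$ is a nonempty sitewise limit of translates of $\Lambda$. The next statement is of concentration-compactness type \cite{Lions,Dohnal}.

{\bf Lemma 1.} {\em Let $S(\Lambda)>0$. Suppose that each limit $\Lambda'$ of $\Lambda$ is either a translate of $\Lambda$ or satisfies $S(\Lambda')<S(\Lambda)$. Then $\Lambda$ has a ground state.}

{\em Proof.} Write $S=S(\Lambda)$ and take a maximizing sequence $f_j$ with $\|f_j\|_*=1$. By H\"older's inequality and Eq.~(\ref{bound}),
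\[
\la f_j,Gf_j\ra\le C\|Gf_j\|_4\le C\|Gf_j\|_\infty^{1/2}.
\]
The tail of the series in Eq.~(\ref{bound}) is uniformly small. So, along a subsequence, one fixed harmonic of $Gf_j$ stays away from zero at some site $n_j$. Translate $n_j$ to a fixed site. Along a further subsequence the translated domains tend to a limit $\Lambda'$, and $f_j\rightharpoonup f$ in $L^{4/3}$.

The operators $H_k$ of these domains, extended by the identity outside, converge strongly and have uniformly bounded inverses. Hence their Green operators $G^{(j)}_k$ converge strongly to those of $\Lambda'$, denoted $G'_k$. The choice of $n_j$ now implies $f\ne0$.

Let $F_j$ and $F$ be the restrictions of $f_j$ and $f$ to a finite box. Each Fourier coefficient of $F_j$ converges in norm, so $G^{(j)}F_j\to G'F$ in $L^4$. Moreover,
\[
\la f_j,G^{(j)}f_j\ra\le\la2f_j-F_j,G^{(j)}F_j\ra+S\big(1-\|F_j\|_*^{4/3}\big)^{3/2}.
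\]
Let $j\to\infty$, using weak lower semicontinuity of the norm, and then let the box exhaust $\Z^d$. With $m=\|f\|_*^{4/3}\in(0,1]$ we obtain
\[
S\le\la f,G'f\ra+S(1-m)^{3/2}\le S(\Lambda')\,m^{3/2}+S(1-m)^{3/2}.
\]
Since $S(\Lambda')\le S$, this forces $m=1$ and $\la f,G'f\ra=S(\Lambda')=S$. Thus $\Lambda'$ is a translate of $\Lambda$, and $f$ is a maximizer. $\square$

{\em Bulk breathers.-}

{\bf Theorem 1.} {\em Let $\Omega$ be admissible. The array $\Z^d$ has a ground state if $\chi>0$ and $x<\beta$, or if $\chi<0$. Its minimal period is $2\pi/\Omega$ in the first case, and also if $\chi<0$ and $x>x_+$.}

{\em Proof.} In each case some $H_k$ has a positive diagonal entry, say at site $n$. Taking $f=Hu$, where $u=\cos kt$ at $n$ and $u=0$ elsewhere, gives $S>0$. Lemma 1 applies.

For $\chi>0$ we have $H_k<0$ when $|k|\ge3$. As $\la q,Hq\ra=N>0$, every DB on any $\Lambda$ has $\hat q_1\ne0$. For $\chi<0$ and $x>x_+$, the $G_k$ are positive and decrease strictly with $|k|$. If a maximizer $f(t)$ had period $2\pi/j$, with $j\ge3$ necessarily odd, then $f(t/j)$ would have the same norm and a larger quadratic form. $\square$

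{\em Surface and corner breathers.-}
Place the slow rings at the sites with even coordinate sum. The half-space and, for $d=2$, the corner
\[
{\cal P}=\{n:\ n_1+\dots+n_d\ge1\},\qquad {\cal K}=\{n:\ n_1>|n_2|\}
\]
have only fast rings on their boundaries. We write $\N_f$ and $\N_s$ for the semi-infinite chains that begin with a fast and a slow ring, respectively. Thus ${\cal P}=\N_f$ for $d=1$.

{\bf Theorem 2.} {\em Let $\chi>0$, and let $\Omega$ be any admissible frequency in the Bragg gap. In every dimension, ${\cal P}$ has a ground state and $J_0({\cal P})<J_0(\Z^d)$. For $d=2$, ${\cal K}$ has a ground state too, and}
\begin{equation}
\label{order}
J_0({\cal K})<J_0({\cal P})<J_0(\Z^2).
\end{equation}
{\em These DBs are exponentially localized and have minimal period $2\pi/\Omega$.}

The proof needs two facts. The first describes the removal of a set $Z\subset\Lambda$ of rings of one type, with squared frequency $\omega_Z^2$. Let $G^\circ$ be the Green operator of $\Lambda\setminus Z$, extended by zero, and let $B_k$ be the block of $H_k$ from $Z$ to $\Lambda\setminus Z$. For $u=Gf$, completing the square in $\la u,Hu\ra$ gives
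\begin{equation}
\label{cut}
\la f,Gf\ra=\la f,G^\circ f\ra+\sum_k\la\hat u_k|_Z,\Xi_k\hat u_k|_Z\ra ,\qquad
\Xi_k=s(\omega_Z^2-k^2x)-B_k^*G^\circ_kB_k .
\end{equation}
We claim that
\begin{equation}
\label{sign}
s\,\Xi_k<0\quad\mbox{for every odd $k$, if $Z$ is slow and $x>\alpha$.}
\end{equation}
If $k^2x>x_+$, then $s\Xi_k$ is a Schur complement of the negative definite operator $D-k^2xM$. Otherwise $|k|=1$ and $x$ lies in the Bragg gap. The range of $B_k$ is then supported on fast sites, where $sG_k^\circ$ is positive by Eq.~(\ref{blocks}). Hence $s\Xi_k\le\alpha-x<0$.

The second fact is that a DB on $\Z^d$ or ${\cal P}$ cannot vanish on an entire sublattice. If it did, each remaining ring would solve the uncoupled equation. Since $\omega_n^2\ne k^2x$ for odd $k$, this gives $\sup_t|q_n|\le C\sup_t|q_n|^3$, so only finitely many rings would be excited. Choose an excited site $n$ with the largest first coordinate. The equation at $n+(1,0,\dots,0)$ reads $\lambda\ddot q_n=0$. As $q_n$ has zero mean, it vanishes, which is a contradiction.

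{\em Proof of Theorem 2.} Let $q$ be a ground state on $\Z^d$. After a translation, it is nonzero somewhere on the slow hyperplane $Z=\{n_1+\dots+n_d=0\}$. Removing $Z$ leaves two uncoupled copies of ${\cal P}$. Split $N=N_1+N_2+N_Z$ accordingly, so that $N_Z>0$. Equations (\ref{cut}) and (\ref{sign}), with $f=gq^3$, give
\begin{equation}
\label{strict}
N\le S({\cal P})\big(N_1^{3/2}+N_2^{3/2}\big)\le S({\cal P})\,N^{1/2}(N-N_Z).
\end{equation}
Therefore $S({\cal P})>N^{-1/2}=S(\Z^d)$. The limits of ${\cal P}$ are its translates and $\Z^d$, so Lemma 1 gives a ground state on ${\cal P}$.

For $d=2$, translate this ground state along the edge until it is nonzero somewhere on the slow half-line $\{n_1=n_2\}\cap{\cal P}$. Removing this half-line leaves two uncoupled copies of ${\cal K}$. The same estimate gives $S({\cal K})>S({\cal P})$. The limits of ${\cal K}$ are its translates, copies of ${\cal P}$, and $\Z^2$, so Lemma 1 applies again. Localization and the minimal period were established above. $\square$

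For $d=1$, odd reflection through the missing site $n=0$ turns a surface DB into a bulk DB with twice the action. Thus $\frac12J_0(\Z)\le J_0(\N_f)<J_0(\Z)$.

{\em Hard nonlinearity.-}
For $\chi<0$ the sign in Eq.~(\ref{sign}) makes the fast termination repulsive. At the slow termination the first harmonic competes with the higher ones, and an estimate is needed.

{\bf Theorem 3.} {\em Let $d=1$ and $\chi<0$.

(i) If $\Omega$ is admissible and $x>\alpha$, every DB on $\N_f$ has $J>J_0(\Z)$.

(ii) Fix $\lambda$, $\chi$, $\theta>0$ and $\beta_0>1$. There is $\eta_0>0$ with the following property. If $\beta\le\beta_0$, $\alpha<x<\min(\beta,\alpha+\eta_0)$ and $9x\ge x_++\theta$, then $\Z$ and $\N_s$ have ground states of minimal period $2\pi/\Omega$, and $J_0(\N_s)<J_0(\Z)$.}

As $\delta\to1$ we have $x_+\to1/(1-2|\lambda|)$. For any $|\lambda|<4/9$, part (ii) therefore covers the whole Bragg gap when the mismatch is small enough.

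{\em Proof.} (i) Let $q$ be a DB on $\N_f$ with $J\le J_0(\Z)$, and extend $f=gq^3$ by zero. Equations (\ref{cut}) and (\ref{sign}), with $Z=\{0\}$, give $\la f,Gf\ra\ge N\ge S(\Z)\|f\|_*^2$ on $\Z$. Hence $f/\|f\|_*$ is a maximizer there, and a nonzero multiple of $q$ solves the bulk equations while vanishing for $n\le0$. The equations at $n=0,1,\dots$ then give $q=0$.

(ii) The constants here depend only on the fixed parameters. In particular $\|G_k\|\le C/k^2$ for $|k|\ge3$. Put $\eta=x-\alpha$. Take $u_{2m}=(-1)^me^{-\eta|m|}\cos t$ on the slow sites, $u=0$ on the fast sites, and $f=Hu$. Then $\la f,Gf\ra=\eta\|u\|_2^2\ge c$ and $|f_n|\le C\eta e^{-\eta|n|/2}$. It follows that $S(\Z)\ge c\eta^{-1/2}$.

A bulk ground state $q$ thus has $N\le C\eta$. Its first harmonic is bounded at each site by $CN^{1/4}$, and the sum of its other harmonics by $CN^{3/4}$, as in Eq.~(\ref{bound}). So $\|q\|_\infty\le C\eta^{1/4}$.

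Let $a$ and $b$ be the slow and fast parts of $q$, with nonlinear coefficients $g_a$ and $g_b$. Put $y=Ta$ and $x_k=k^2x$. The equations on the fast sites, and $T$ applied to those on the slow sites, are
\begin{equation}
\label{ab}
(x_k-\beta)\hat b_k+x_k\hat y_k=g_b\widehat{(b^3)}_k,\qquad
(x_k-\alpha)\hat y_k+x_kTT^*\hat b_k=g_a\widehat{(Ta^3)}_k .
\end{equation}
Define
\[
E=2(\beta-x)\|\hat b_1\|_{\ell^2}^2+g_b\|b\|_4^4,\qquad Y=\|b^3\|_2+\|Ta^3\|_2 .
\]
We have $E>0$ because $b\ne0$. For $|k|\ge3$,
\[
(x_k-\alpha)(x_k-\beta)-x_k^2TT^*\ge(1-4\lambda^2)(x_k-x_+)(x_k-x_-)\ge ck^4 .
\]
Eliminating $\hat y_k$ from Eqs.~(\ref{ab}) therefore gives $\sum_{|k|\ge3}k^4\|\hat b_k\|_{\ell^2}^2\le CY^2$. The first of Eqs.~(\ref{ab}) then gives $\|y\|_2\le C(\sqrt E+Y)$.

On the other hand, $\|b^3\|_2\le C\|q\|_\infty\sqrt E$, and factoring the sum of two cubes gives $|Ta^3|\le3\|q\|_\infty^2|y|$ at each site. For small $\eta$ these bounds imply $Y\le C\eta^{1/4}\sqrt E$. Hence
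\[
\sum_k(x_k-\beta)\|\hat b_k\|_{\ell^2}^2-g_b\|b\|_4^4\le CY^2-E<0 .
\]
The left side is a sum over fast sites, so one of them makes a negative contribution. Let $Z$ consist of that site. We have $\Xi_k\le x_k-\beta$, by Eq.~(\ref{blocks}) for $|k|=1$ and by $G_k^\circ>0$ otherwise. The sum in Eq.~(\ref{cut}) is thus smaller than $N_Z$, and
\[
N<S(\N_s)N^{1/2}(N-N_Z)+N_Z .
\]
This gives $S(\N_s)>N^{-1/2}=S(\Z)$, and Lemma 1 applies. Finally, any $f$ with $\hat f_1=0$ has $\la f,Gf\ra\le C\|f\|_*^2$, whereas both suprema exceed $c\eta^{-1/2}$. For small $\eta$ both ground states therefore have a nonzero first harmonic. $\square$

\section{Dissipative Surface Breathers at Finite Coupling}

We now restore the losses and the uniform drive. Consider the chain $n\ge1$ with the binding termination, that is, $\N_f$ for $\chi>0$ and $\N_s$ for $\chi<0$. Put $p=\omega_1^2$ and $r=\omega_2^2$, so that $p-r=s(\beta-\alpha)$. We fix $\delta,\chi,\lambda$ and assume:

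(a) $9p>x_+$;

(b) no two distinct edge frequencies among $\sqrt{x_-},\sqrt\alpha,\sqrt\beta,\sqrt{x_+}$ have mean $\sqrt p$.

Only two pairs of edges lie on opposite sides of $\sqrt p$, and the sum of each pair is strictly monotone in $|\lambda|$. So (b) excludes at most two values of $|\lambda|$. We measure the detuning and the losses by
\begin{equation}
\label{scales}
\Omega^2=p-s\mu^2,\qquad \gamma=\frac{\Gamma\mu^2}{\sqrt p},
\end{equation}
and we set $\sigma=|\lambda|p/\sqrt{\beta-\alpha}$ and $c_0=(3|\chi|p^3)^{-1/2}$.

{\bf Theorem 4.} {\em Assume (a) and (b), and fix a ratio}
\begin{equation}
\label{threshold}
\rho=\frac{\varepsilon_0}{\gamma}>\rho_*=4|\lambda|\sqrt{\frac{2}{3|\chi|\,|\delta-1/\delta|}} .
\end{equation}
{\em For each sufficiently small $\Gamma>0$ there is $\mu_0>0$ such that, for $0<\mu<\mu_0$, Eq.~(\ref{model}) has a $2\pi/\Omega$-periodic solution with}
\begin{equation}
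\label{profile}
q_{2j+1}=2\sqrt2\,s\,c_0\,\mu\Big[(-1)^j\,{\rm sech}\Big(\frac{\mu j}{\sigma}\Big)\sin(\Omega\tau+\phi)+O(\Gamma)+o(1)\Big],
\qquad q_{2j}=o(\mu),
\end{equation}
{\em uniformly in $j$ and $\tau$ as $\mu\to0$. Here $\sin\phi=-s\rho_*/\rho$ and $\cos\phi<0$. As $n\to\infty$ the solution tends exponentially to a two-periodic background of size $O(\mu^2)$. It is exponentially stable under small $\ell^2$ perturbations of the charges and currents. It coexists with a second stable periodic response of amplitude $\mu[O(\Gamma)+o(1)]$.}

We prove existence here and stability in Section V. Define $h$ by $\varepsilon_0=4\sigma c_0h\mu^2$, so that $\sqrt2\,\Gamma/h=\rho_*/\rho$.

{\em The envelope.-}
The limit $\mu\to0$ will lead to
\begin{equation}
\label{nls}
-U''+(1+is\Gamma)U-|U|^2U=0\quad(X>0),\qquad -U'(0)=h .
\end{equation}
The uniform field thus acts only through the boundary, as in lattices driven at one end \cite{Khomeriki,Susanto}. The phase locking below is the analogue of that of ac-driven NLS solitons \cite{Kaup,Barashenkov}. We use the real $L^2$ product and the real-linear operator
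\[
{\cal L}V=-V''+V-2|U|^2V-U^2\bar V,\qquad V'(0)=0 .
\]

{\bf Lemma 2.} {\em Let $\Phi=\sqrt2\,{\rm sech}X$. For fixed $\rho>\rho_*$ and small $h>0$, Eq.~(\ref{nls}) has solutions $U=e^{i\phi}\Phi+O(h)$ and $U=O(h)$ in $H^1$, with $\phi$ as in Theorem 4. For both, all eigenvalues of the complexification of $i{\cal L}$ are purely imaginary.}

{\em Proof.} The small solution follows from the implicit function theorem. For it ${\cal L}>0$, and $i{\cal L}$ is skew with respect to the definite form $\la V,{\cal L}V\ra$.

For the other solution we use the following facts about $U=\Phi$, which are the even-function case of Ref.~\cite{Weinstein}. The kernel of ${\cal L}$ is spanned by $i\Phi$. Zero is an isolated eigenvalue of $i{\cal L}$, with root space spanned by $i\Phi$ and $\Phi+X\Phi'$. On the complementary spectral subspace, $\la V,{\cal L}V\ra\ge c\|V\|_{H^1}^2$.

Write $U=e^{i\varphi}(\Phi+V)$ with $V\perp i\Phi$. The implicit function theorem gives $V=O(h)$, smooth in $(h,\varphi)$, that solves the weak form of Eq.~(\ref{nls}) up to a real multiple of $ie^{i\varphi}\Phi$. Testing with $iU$ shows that this multiple vanishes exactly when
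\begin{equation}
\label{balance}
h\,\im U(0)+s\Gamma\|U\|_2^2=0 .
\end{equation}
Since $\Phi(0)=\sqrt2$ and $\|\Phi\|_2^2=2$, this reads $\sin\varphi=-s\rho_*/\rho+O(h)$. It has a simple root $\varphi=\phi+O(h)$.

Equation (\ref{nls}) gives
\[
\la iU,{\cal L}\,iU\ra=h\,\re U(0)<0,\qquad
\la U,{\cal L}\,iU\ra=0,\qquad
\la U,{\cal L}U\ra=-2\|\Phi\|_4^4+O(h)<0,
\]
in the sense of quadratic forms. So the form is negative definite on a plane.

Let $\Pi$ be the Riesz projection of $i{\cal L}$ for a small fixed disc centered at zero. It has rank two and depends continuously on $h$ as an operator on $H^1$. The form therefore remains positive on its kernel. The kernel and range of $\Pi$ are orthogonal for the form, because $i{\cal L}$ is skew and the disc is symmetric. Hence $\Pi$ maps the negative plane onto its range, and the form is negative definite there. On each of the two invariant subspaces $i{\cal L}$ is skew for a definite form, which proves the claim. $\square$

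Equation (\ref{balance}) also shows that $\rho_*$ is sharp for this envelope. If $\rho<\rho_*$, no solution approaches the circle $e^{i\varphi}\Phi$ in $H^1$ as $h\to0$.

From now on $\Gamma$ is fixed, constants may depend on it, and $U$ is either solution of Lemma 2. It decays exponentially, by the argument of Eq.~(\ref{decay}). For $\re\kappa>0$, let ${\cal G}_\kappa$ be the Neumann Green operator of $\kappa^2-\partial_X^2$, with kernel
\[
{\cal G}_\kappa(X,X')=\frac{e^{-\kappa|X-X'|}+e^{-\kappa(X+X')}}{2\kappa}.
\]
For $\re\nu'\ge0$ put $\kappa_\pm^2=1\pm is(\nu'+\Gamma)$, and consider the system
\begin{equation}
\label{limit}
V_+={\cal G}_{\kappa_+}\big(2|U|^2V_++U^2V_-\big),\qquad
V_-={\cal G}_{\kappa_-}\big(2|U|^2V_-+\bar U^2V_+\big).
\end{equation}
Its right side defines an operator $K(\nu')$ that is compact on $L^2$ and on $L^\infty$. A nonzero solution in either space would decay exponentially, and would make $\nu'+\Gamma$ an eigenvalue of $is{\cal L}$. By Lemma 2, $1-K(\nu')$ is invertible on both spaces.

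{\em Linear response of the chain.-}
For $\im z\le0$ let $A(z)=D-z^2M+i\gamma z$ and $R(z)=A(z)^{-1}$. In the complex $\ell^2$ product,
\begin{equation}
\label{loss}
\im\la u,A(z)u\ra=\re z\,\big(\gamma\|u\|^2+2|\im z|\la u,Mu\ra\big).
\end{equation}
For small $|\re z|$ we also have $\re\la u,A(z)u\ra\ge c\|u\|^2$. Thus $R(z)$ exists, on the half-chain as well as on $\Z$, and $\|R(z)\|\le C/\mu^2$.

Let $A_o=p-z^2+i\gamma z$ and $A_e=r-z^2+i\gamma z$ be the diagonal entries of $A(z)$, and let $l=\lambda z^2$. Let $\tilde A$ be diagonal, with entries $A_e$ at odd sites and $A_o$ at even sites. Then $A(z)(\tilde A+l{\cal A})=A_oA_e-l^2{\cal A}^2$. The method of images gives $R=(\tilde A+l{\cal A})F$, where $F_{nm}=0$ for odd $n-m$, and otherwise
\begin{equation}
\label{green}
F_{nm}=-\frac{(-\zeta)^{|n-m|/2}-(-\zeta)^{(n+m)/2}}{l^2(\zeta^{-1}-\zeta)},\qquad
\frac{(1-\zeta)^2}{\zeta}=-\frac{A_oA_e}{l^2},\quad|\zeta|<1 .
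\end{equation}
We draw two consequences.

First, the square of the denominator of $F_{nm}$ is $A_oA_e(A_oA_e-4l^2)$. For $\gamma=0$ its zeros are simple and form the set ${\cal E}$ of the four edge frequencies and their negatives. Hence, for bounded $z$,
\begin{equation}
\label{far}
\sup_{n,m}|R_{nm}(z)|=o(1/\mu)\qquad\mbox{if }\ {\rm dist}(z,{\cal E})/\mu^2\to\infty .
\end{equation}

Second, let $z=\pm\Omega-i\mu^2\nu'/(2\sqrt p)$, with $\nu'$ bounded and $\re\nu'\ge0$. Put $\Delta=\mu/\sigma$. Then
\[
A_o=s\mu^2\kappa_\pm^2+O(\mu^4),\qquad A_e=-s(\beta-\alpha)+O(\mu^2),\qquad
\zeta=e^{-\Delta\kappa_\pm+O(\mu^3)}.
\]
Equation (\ref{green}) gives
\begin{equation}
\label{near}
s\mu^2R_{2j+1,2m+1}=(-1)^{j+m}\Delta\Big[{\cal G}_{\kappa_\pm}(j\Delta,m\Delta)+O\big(\mu e^{-c\mu|j-m|}\big)\Big].
\end{equation}
The entries $R_{nm}$ with at least one even index are $O(e^{-c\mu|n-m|})$, since they contain either the factor $A_o$ or a difference of consecutive powers of $\zeta$.

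Identify a sequence $u$ with the pair of step functions equal to $(-1)^j(u_{2j+1},u_{2j+2})$ on $j\Delta\le X<(j+1)\Delta$. Extend $R$ to all functions by first averaging over these cells. Schur's test then shows that
\begin{equation}
\label{norm}
s\mu^2R(z)-({\cal G}_{\kappa_\pm}\oplus0)\to0\quad\mbox{in operator norm on $L^2$ and on $L^\infty$.}
\end{equation}

{\em Construction of the breather.-}
Put $q=\mu c_0v$, with $v$ real, containing only odd harmonics, and normed by $\sum_k\|\hat v_k\|_{L^\infty}$. This norm is submultiplicative. Equation (\ref{model}) becomes
\begin{equation}
\label{fixed}
\hat v_k=s\mu^2R(k\Omega)\big[c_0^2\,g\,\widehat{(v^3)}_k\big]
+(\delta_{k,1}-\delta_{k,-1})\frac{2\sigma h\mu}{i}R(k\Omega){\bf 1},
\end{equation}
where ${\bf 1}$ is the constant sequence. For $|k|\ge3$, assumption (a) and the Combes--Thomas argument give $|R_{nm}(k\Omega)|\le Ck^{-2}e^{-c|n-m|}$. These components of the right side are therefore $O(\mu^2)$.

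For the source term, let $P$ be the two-periodic solution of $A(\Omega)P={\bf 1}$ on $\Z$. It is bounded as $\mu\to0$, and its value at even sites is
\[
P_0=\frac{A_o+2l}{A_oA_e-4l^2}=-\frac1{2l}+o(1).
\]
On the half-chain, $(R{\bf 1})_n=P_n-lP_0R_{n1}$. By Eq.~(\ref{near}), the source for $k=1$ tends uniformly to $\big(-ish\,{\cal G}_\kappa(X,0),0\big)$, where $\kappa^2=1+is\Gamma$.

The map (\ref{fixed}) and its derivative thus converge uniformly on bounded sets. For $\hat v_1=(-isU,0)$ the limiting equation is
\[
U={\cal G}_\kappa(|U|^2U)+h\,{\cal G}_\kappa(\cdot,0),
\]
which is Eq.~(\ref{nls}). So $v_0=\big(2s\,\im(Ue^{it}),0\big)$ is a fixed point of the limiting map. It is nondegenerate, because the derivative there is compact and any fixed vector of the derivative solves Eq.~(\ref{limit}) with $\nu'=0$. The implicit function theorem gives fixed points $v\to v_0$ for small $\mu$. They are step functions, so they solve the lattice equation, and Eq.~(\ref{profile}) follows.

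The determinants $A_oA_e-4l^2$ at $z=k\Omega$ have modulus at least $ck^4$ for all odd $k$. By contraction, Eq.~(\ref{model}) on $\Z$ has a two-periodic solution $Q=O(\mu^2)$. The difference $q-Q$ solves a linear equation with a source at $n=1$ and the coefficient $\chi D^3(q^2+qQ+Q^2)$. On $X\ge X_0$ this coefficient has norm at most $C\mu^2[e^{-cX_0}+o(1)]$. The operators $\mu^2R(k\Omega)$ remain uniformly bounded after conjugation by $\exp[c\min(X,L)]$, for small $c$. For large $X_0$ and small $\mu$ the far region can be absorbed as in Eq.~(\ref{decay}). Hence $q-Q$ decays exponentially.

\section{Stability of the Dissipative Breathers}

The linearization of Eq.~(\ref{model}) is
\begin{equation}
\label{lin}
M\ddot u+\gamma\dot u+Du=Wu,\qquad W=3\chi D^3q^2=s\mu^2v_0^2+o(\mu^2),
\end{equation}
where the error is uniform and $W$ has period $\pi/\Omega$. We show that the map over this period has spectral radius smaller than one on $\ell^2\times\ell^2$. The nonlinear flow of perturbations is smooth on that space, so the principle of linearized stability will complete the proof of Theorem 4.

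{\em Reduction to Floquet modes.-}
For $W=0$, the modified energy $\frac12\la\dot u,M\dot u\ra+\frac12\la u,Du\ra+c\gamma\la u,M\dot u\ra$, with $c$ small, decays at a rate proportional to $\gamma$. The decay persists when $W$ is replaced by $3\chi D^3Q^2=O(\mu^4)$. The true $W$ differs from this by a coefficient that vanishes as $n\to\infty$, which changes the period map by a compact operator. Any spectrum on or outside the unit circle therefore consists of eigenvalues.

Suppose that such eigenvalues exist along a sequence $\mu\to0$. Writing them as $-e^{\pi\nu/\Omega}$, we obtain solutions $u=e^{\nu\tau}\psi$ with $\|\psi\|_2=1$ and
\begin{equation}
\label{floquet}
\psi=\sum_{k\ {\rm odd}}\hat\psi_ke^{ik\Omega\tau},\qquad
A(z_k)\hat\psi_k=\widehat{(W\psi)}_k,\qquad z_k=k\Omega-i\nu .
\end{equation}
We may take $|\im\nu|\le\Omega$, and the energy estimate gives $0\le\re\nu\le C\mu^2$. Choose $w_n=e^{-c\mu n}$ with $|v_0|\le Cw$. Since $\|R\|\le C/\mu^2$,
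\begin{equation}
\label{lower}
1\le C\|w\psi\|_2+o(1).
\end{equation}

{\em Harmonics away from the band edges.-}
Pass to a subsequence along which each ratio ${\rm dist}(z_k,{\cal E})/\mu^2$ either stays bounded or tends to infinity. Call $k$ {\em critical} in the first case. For $|k|$ beyond a fixed bound we have $\|R(z_k)\|\le C$, and these harmonics have total norm $O(\mu^2)$. For each of the remaining noncritical $k$, the Hilbert--Schmidt norm and Eq.~(\ref{far}) give
\[
\mu^2\|wR(z_k)w\|\le\mu^2\sup_{n,m}|R_{nm}(z_k)|\sum_nw_n^2\to0 .
\]
Thus $\|w\hat\psi_k\|_{\ell^2}\to0$. Let $\psi^+$ and $\psi^-$ collect the critical harmonics with $k>0$ and $k<0$, respectively. We have shown that $\|w(\psi-\psi^+-\psi^-)\|_2\to0$.

{\em Harmonics at the band edges.-}
For critical $k$, $\re z_k$ has the sign of $k$ and stays away from zero. Pair Eq.~(\ref{floquet}) with $\psi^\pm$ and take imaginary parts. Since $W$ is real, Eq.~(\ref{loss}) gives
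\[
c\gamma\|\psi^\pm\|_2^2\le\mu^2\big|\la\psi^+,v_0^2\psi^-\ra\big|+o(\mu^2).
\]
The function $v_0^2$ contains only the harmonics $0$ and $\pm2$. Unless both $k=1$ and $k=-1$ are critical, the product on the right vanishes. Then $\psi^\pm\to0$, which contradicts Eq.~(\ref{lower}).

So both are critical. As $z_1-z_{-1}=2\Omega$, assumption (b) forces $z_{\pm1}=\pm\sqrt p+O(\mu^2)$. Along a subsequence, $2\sqrt p\,\nu/\mu^2$ tends to some $\nu'$ with $\re\nu'\ge0$. By (a), all the other $R(z_k)$ are uniformly bounded, so the other harmonics tend to zero. Equation (\ref{norm}) now shows that $V=(\hat\psi_1,-\hat\psi_{-1})$ is negligible on the even sites, and that its odd-site part satisfies $\|[1-K(\nu')]V\|_2=o(\|V\|_2)$. This contradicts the invertibility of $1-K(\nu')$, and Theorem 4 is proved. $\square$

\section{Conclusion}

We have shown that DBs in a binary SRR array require neither weak coupling nor a truncation of harmonics. With a soft nonlinearity, a boundary made of fast rings binds a DB at every admissible frequency of the Bragg gap. Under condition (\ref{whole}) this means the entire gap. In a planar array the corner, edge and bulk ground states are strictly ordered by their action. With a hard nonlinearity the fast end of a chain has no DB at or below the bulk level, while the slow end binds one near the lower gap edge, and throughout the gap for small mismatch.

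In the lossy chain the surface converts a uniform field into a boundary source for the gap-edge mode. Above the threshold (\ref{threshold}), this source sustains an attracting surface DB, which coexists with a stable weak response.

Several questions remain open. The Hamiltonian theorems do not assert dynamical stability, and they do not cover the surface DBs outside the Bragg gap that were computed in Ref.~\cite{MLT}. The ranges of mismatch in Theorem 3(ii), and of detuning and damping in Theorem 4, are not explicit. Dissipative DBs in the bulk, or far from the gap edge, are not treated here.

\end{document}
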